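\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Isom}{\textup{Isom}}
\newcommand{\Stab}{\textup{Stab}}
\newcommand{\Fix}{\textup{Fix}}
\newcommand{\Pack}{\textup{Pack}}
\newcommand{\rot}{\textup{rot}}
\newcommand{\Bc}{\overline{B}}
\newcommand{\CAT}{\textup{CAT}}
\newcommand{\Oc}[1]{\mathcal{O}^{\textup{#1}}}
\newcommand{\Atd}{\textup{CAT}_0^{\textup{td}}(P_0,r_0,D_0)}

\title[The GH-closure of CAT$(0)$-orbispaces]{The GH-closure of CAT$(0)$-orbispaces and compactness without unimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

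\begin{document}

\begin{abstract}
We study the quotients of bounded diameter of proper, geodesically complete, uniformly packed CAT$(0)$-spaces. We prove that the quotients by closed, totally disconnected groups form a Gromov-Hausdorff compact class, removing the unimodularity assumption from a theorem of Cavallucci. We then identify the limits of quotients by discrete groups. A non-collapsed limit is again a quotient by a discrete group, even when the limit group is not discrete, and every limit can be obtained from a single lattice by shrinking a Euclidean factor. Examples show that in general the discrete class is not closed, that it is not dense in the unimodular class, and that the latter is strictly smaller than the totally disconnected one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cavallucci and Sambusetti developed in \cite{CS23}, \cite{CS24} a convergence theory for cocompact lattices of CAT$(0)$-spaces. A limit of lattices need not be discrete, and this led Cavallucci \cite{Cav23} to look for a compact class of spaces containing all their quotients.

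Let us set up the notation. \emph{In this paper ``\CAT$(0)$-space'' means proper, geodesically complete \CAT$(0)$-space.} Fix $P_0,r_0,D_0>0$. A space is \emph{$(P_0,r_0)$-packed} if no closed ball of radius $3r_0$ contains more than $P_0$ points at mutual distances greater than $2r_0$. We write $\Atd$ for the class of pairs $(X,G)$ in which $X$ is a $(P_0,r_0)$-packed CAT$(0)$-space and $G<\Isom(X)$ is closed and totally disconnected, with $\textup{diam}(G\backslash X)\le D_0$. The isometry classes of the metric spaces $G\backslash X$ form the class $\Oc{td}(P_0,r_0,D_0)$. Asking $G$ to be unimodular, or discrete, we get the subclasses $\Oc{td,u}(P_0,r_0,D_0)$ and $\Oc{disc}(P_0,r_0,D_0)$. The members of the last one are called CAT$(0)$-orbispaces.

\begin{theorem}[{\cite[Compactification Theorem]{Cav23}}]\label{thm-Cav}
The class $\Oc{td,u}(P_0,r_0,D_0)$ is compact in the Gromov-Hausdorff topology.
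\end{theorem}

Unimodularity enters its proof through a maximum principle for the Haar measure of almost stabilizers \cite[\S6.3]{Cav23}, and it remains a standing assumption in the sequel \cite{Cav23b}. Our first result dispenses with it.

\begin{theorem}[Compactness Theorem]\label{thm-compact}
The class $\Oc{td}(P_0,r_0,D_0)$ is compact in the Gromov-Hausdorff topology.
\end{theorem}

Theorem \ref{thm-Cav} does not say which spaces are actually limits of orbispaces. The limit is known to be an orbispace for non-collapsing sequences of nonsingular lattices, that is, lattices for which some point has trivial stabilizer \cite[Theorem A]{CS24}. This is also known for nonsingular lattices of spaces with Lie isometry group, in particular for homology orbifolds \cite[Theorem C and Corollary D]{CS24}. On the other hand, the tree lattices of Bass and Kulkarni \cite{BK90} converge without collapsing to a non-discrete group. It turns out that this degeneration is invisible in the quotient space.

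Let $\Oc{pr}(P_0,r_0,D_0)$, where ``pr'' stands for \emph{projected lattice}, be the class of spaces $\Gamma\backslash Z$ of diameter at most $D_0$ such that, for some $\ell\ge0$,
\begin{itemize}
\item[--] $Z\times\R^\ell$ is a $(P_0,r_0)$-packed CAT$(0)$-space;
\item[--] $\Gamma<\Isom(Z)\times\Isom(\R^\ell)$ is discrete and cocompact on $Z\times\R^\ell$;
\item[--] the orbits of $\Gamma$ in $Z$ are locally finite.
\end{itemize}
The case $\ell=0$ gives the orbispaces. As in \cite{Cav23}, a sequence of actions is \emph{non-collapsed} if the translation lengths of their hyperbolic elements have a common positive lower bound. Our main result is the following.

\begin{theorem}[Closure Theorem]\label{thm-closure}
Let $M_j=\Gamma_j\backslash X_j$, with $(X_j,\Gamma_j)\in\Atd$ and $\Gamma_j$ discrete, converge to $M_\infty$.
\begin{itemize}
\item[(i)] If the sequence is non-collapsed, then $M_\infty\in\Oc{disc}(P_0,r_0,D_0)$.
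\item[(ii)] In every case $M_\infty\in\Oc{pr}(P_0,r_0,D_0)$.
\end{itemize}
In both statements the group can be taken to be the quotient of some $\Gamma_j$ by a finite normal subgroup. Conversely,
\begin{itemize}
\item[(iii)] every space in $\Oc{pr}(P_0,r_0,D_0)$ of diameter less than $D_0$ is a limit of spaces in $\Oc{disc}(P_0,r_0,D_0)$. The class $\Oc{pr}(P_0,r_0,D_0)$ is compact, and
$$\Oc{pr}(P_0,r_0,D_0)=\bigcap_{D>D_0}\overline{\Oc{disc}(P_0,r_0,D)}.$$
\end{itemize}
\end{theorem}

Thus the closure of the discrete class is determined exactly, except that to approximate a space of diameter precisely $D_0$ we allow an arbitrarily small excess in the diameter. Omitting the constants, we have
$$\Oc{disc}\subseteq\overline{\Oc{disc}}\subseteq\Oc{pr}\subseteq\Oc{td,u}\subseteq\Oc{td}.$$
A metric space can be written as a quotient in many ways, so a non-discrete or non-unimodular action does not by itself separate two of these classes. They are nevertheless different.

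\begin{theorem}\label{thm-strict}
Each of the following inclusions is strict for suitable $P_0,r_0,D_0$:
$$\textup{(i)}\ \ \Oc{disc}\subseteq\overline{\Oc{disc}},\qquad \textup{(ii)}\ \ \Oc{pr}\subseteq\Oc{td,u},\qquad \textup{(iii)}\ \ \Oc{td,u}\subseteq\Oc{td}.$$
\end{theorem}

By (i), the Euclidean factor cannot be removed from Theorem \ref{thm-closure}. By (ii), the orbispaces are in general not dense in the class of Theorem \ref{thm-Cav}, and Theorem \ref{thm-closure} provides a strictly smaller compact class. By (iii), Theorem \ref{thm-compact} covers spaces which Theorem \ref{thm-Cav} does not.

The main new tool for Theorem \ref{thm-closure} is the Transfer Theorem \ref{theo-transfer}. It says that if actions $(Y_j,G_j)$ converge to a totally disconnected action $(Y,H)$, then for large $j$ the group $G_j$ itself acts on a CAT$(0)$-space locally isometric to $Y$, with quotient exactly $H\backslash Y$. That space is glued from balls of $Y$. Gluings of this kind go back to Macbeath \cite{Mac64}, and they are used in equivariant convergence to compare $G_j$ with a \emph{discrete} quotient of the limit group (cp. \cite{FY92}, \cite{Wan23}). Here $H$ need not have any useful discrete quotient, and we use instead that it induces only finitely many maps between bounded sets. Related local-to-global ideas appear in \cite{GL18} and \cite{dlST19}. The examples of Theorem \ref{thm-strict} start from a Baumslag-Solitar group and from a lattice of Leary and Minasyan \cite{LM21}. Such lattices were already used in \cite{CS24} to produce non-discrete limit groups. Our task is to build a quotient space which forces this behaviour on \emph{every} action with the given packing constants.

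We close with an estimate which takes the place of unimodularity in our proofs and may be useful elsewhere. For a single action, statements of this type are due to Caprace and Monod \cite[\S6]{CM09}. The uniform version was obtained for unimodular groups in \cite[\S6.4]{Cav23}, as a consequence of the splitting theory. We prove it first, and deduce the description of limits from it.

\begin{theorem}\label{thm-stab}
For every $R>0$ there is $N_0(R)=N_0(P_0,r_0,D_0,R)$ such that, for all $(X,G)\in\Atd$ and $x\in X$:
\begin{itemize}
\item[(i)] $\Stab_G(x)$ induces at most $N_0(R)$ isometries of $\Bc(x,R)$;
\item[(ii)] if $S\subseteq G$ has a common fixed point, then
$$d(x,\Fix(S))\le N_0(1)\cdot\sup_{s\in S}d(x,sx).$$
\end{itemize}
\end{theorem}

\section{Preliminaries}\label{sec-prelim}

\subsection{CAT$(0)$-spaces and their isometry groups}
Our general reference is \cite{BH99}. Open and closed balls are denoted by $B(x,r)$ and $\Bc(x,r)$. A set is \emph{locally finite} if it meets each ball in a finite set. For a group $G$ acting isometrically on $X$ we put
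$$S_r(x)=\{g\in G: d(x,gx)\le r\},\qquad G_r(x)=\langle S_r(x)\rangle.$$
The action is \emph{$D$-cocompact} if $G\cdot\Bc(x,D)=X$ for all $x$. If moreover $X$ is geodesic, subdividing geodesics gives
\begin{equation}\label{eq-generation}
S_{nD}(x)\subseteq S_{3D}(x)^n\qquad\text{for all integers } n\ge1.
\end{equation}
If an orbit $Gx$ in a CAT$(0)$-space lies in $\Bc(x,r)$, then its circumcenter is a fixed point of $G$ in $\Bc(x,r)$ \cite[II.2.7]{BH99}. The next two lemmas are known (cp. \cite{CM09}, \cite[\S2]{Cav23}).

\begin{lemma}\label{lemma-minimal}
Let $X$ be a \CAT$(0)$-space and $G<\Isom(X)$.
\begin{itemize}
\item[(i)] If $G$ is cocompact, then $X$ is the only non-empty, closed, convex, invariant set, and every normal subgroup of $G$ with bounded orbits is trivial.
\item[(ii)] If each element of $G$ moves each point of $\Bc(x,R+1)$ by at most $1/2$, then $G$ fixes $\Bc(x,R)$ pointwise.
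\end{itemize}
\end{lemma}
\begin{proof}
Let $C$ be non-empty, closed and convex, let $y\notin C$, and let $z$ be the projection of $y$ to $C$. Prolong $[z,y]$ by a length $s$ to a point $y'$. Then $z$ is also the projection of $y'$, so $d(y',C)>s$. In (i), the distance from an invariant set is bounded, so $C=X$. This applies to the fixed set of a normal subgroup. In (ii), each point of $\Bc(x,R+1)$ is within $1/2$ of $C=\Fix(G)$, and we take $s=1$.
\end{proof}

\begin{lemma}\label{lemma-td}
Let $X$ be a \CAT$(0)$-space and let $G<\Isom(X)$ be closed and cocompact. If $G$ is totally disconnected, then pointwise stabilizers of balls are open, all orbits are locally finite, and all elements are semisimple. Conversely, if one orbit is locally finite, then $G$ is totally disconnected.
\end{lemma}
\begin{proof}
Openness and semisimplicity are \cite[Theorem 6.1 and Corollary 6.3]{CM09}. Local finiteness follows because $S_r(x)$ is compact. If $Gx$ is locally finite, then the identity component $G^o$ fixes $x$, so it is trivial by Lemma \ref{lemma-minimal}.
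\end{proof}

In particular, a cocompact group with one locally finite orbit has totally disconnected closure, and it has the same orbits as its closure.

\subsection{Packing}
A set is \emph{$r$-separated} if its points are at mutual distances greater than $r$. Let $\Pack(R,r)$ be the supremum of the cardinalities of $2r$-separated subsets of closed $R$-balls, over all $(P_0,r_0)$-packed CAT$(0)$-spaces. It is finite, and this class of spaces is compact for pointed Gromov-Hausdorff convergence \cite[Theorems 4.2 and 6.1]{CS20}. Flats in these spaces have dimension at most $P_0/2$.

Prolonging the geodesics issuing from the center of a ball by a factor $\lambda\ge1$ multiplies distances by at least $\lambda$. Hence $\Pack(2r,r/2)\le\Pack(2,1/2)$ for $r\le1$, so each ball of radius $2r\le 2$ is covered by $\Pack(2,1/2)$ balls of radius $r$. Iterating, we find $d_0=d_0(P_0,r_0)$ with
\begin{equation}\label{eq-polynomial}
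\Pack\left(1,\tfrac1{2n}\right)\le n^{d_0}\qquad\text{for all }n\ge2.
\end{equation}

\subsection{Equivariant convergence}
Let $G_j$ act isometrically and $D_0$-cocompactly on a $(P_0,r_0)$-packed CAT$(0)$-space $X_j$, and let $x_j\in X_j$. A subsequence of $(X_j,x_j,G_j)$ converges in the equivariant pointed Gromov-Hausdorff sense to some $(X,x,G)$, where $G<\Isom(X)$ is closed and $D_0$-cocompact (cp. \cite{Fuk86}, \cite[\S3]{FY92}). The limit depends only on the closure $\overline{G_j}$ of the image of $G_j$ in $\Isom(X_j)$, and $\overline{G_j}\backslash X_j$ converges to $G\backslash X$. We write $g_j\to g$ if $g_jy_j\to gy$ whenever $y_j\to y$. We use the following properties.
\begin{itemize}
\item[(C1)] If $g_j\in G_j$ and $d(x_j,g_jx_j)$ is bounded, then a subsequence of $g_j$ converges to an element of $G$.
\item[(C2)] Each $g\in G$ is the limit of a sequence $g_j\in G_j$.
\item[(C3)] There are maps $\varphi_j\colon G_j\to G$ such that, along any subsequence, $g_j\to g$ implies $\varphi_j(g_j)\to g$ in $G$.
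\end{itemize}

\section{Margulis Lemma and point stabilizers}

A Margulis Lemma for totally disconnected groups is proved in \cite[\S3]{Cav23}. We need a version which survives in the limit, so the compact normal subgroup must have uniformly bounded orbits. We derive it from the following theorem of Tessera and Tointon, in which $\beta(n)$ is the cardinality of a ball of radius $n$.

\begin{prop}[{\cite[Corollary 2.4]{TT21}}]\label{prop-TT}
For every $d\ge0$ there are integers $n,m\ge2$ with the following property. Let $A$ be a vertex-transitive group of automorphisms of a connected, locally finite graph with $\beta(n)\le n^d\beta(1)$. Then $A$ has a normal subgroup $K$, with orbits of diameter at most $\sqrt n$, such that $A/K$ acts faithfully and with finite stabilizers on the set of $K$-orbits, is finitely generated, and has a normal nilpotent subgroup of index and step at most $m$.
\end{prop}

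\begin{lemma}\label{lemma-Margulis}
There are $\varepsilon_0>0$ and $m$, depending only on $P_0,r_0$, such that for all $(X,G)\in\Atd$ and $x\in X$ the group $A=G_{\varepsilon_0}(x)$ has a compact, open, normal subgroup $K\subseteq S_1(x)$ for which $A/K$ is finitely generated and has a normal nilpotent subgroup of index and step at most $m$.
\end{lemma}
\begin{proof}
Take $n,m$ from Proposition \ref{prop-TT} for $d=d_0$, and put $\varepsilon_0=1/n$. Join two distinct points of $Ax$ when their distance is at most $\varepsilon_0$. This graph is connected and locally finite, and $A$ is transitive on it. Its $n$-ball at $x$ lies in $\Bc(x,1)$ and is covered by the graph $1$-balls centered at a maximal $\varepsilon_0$-separated subset. So $\beta(n)\le n^{d_0}\beta(1)$ by \eqref{eq-polynomial}.

Let $K$ be the preimage in $A$ of the subgroup given by Proposition \ref{prop-TT}. Then $K\subseteq S_1(x)$. It is the kernel of the action of the open group $A$ on the set of $K$-orbits, hence closed and compact. Finally $K\cap\Stab_G(x)$ is closed and of finite index in the open group $\Stab_G(x)$, so $K$ is open.
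\end{proof}

That a Margulis Lemma makes the identity component of a limit group nilpotent is a familiar principle (cp. \cite{FY92}, \cite{Wan23}). In our setting it gives the following.

\begin{lemma}\label{lemma-profinite}
If $(X_j,x_j,G_j)\to(X,x,G)$ with $(X_j,G_j)\in\Atd$, then $\Stab_G(x)$ is profinite.
\end{lemma}
\begin{proof}
Let $A_j,K_j$ be given by Lemma \ref{lemma-Margulis} at $x_j$. Each element of $G^o$ is a product of elements moving $x$ by less than $\varepsilon_0$, so it is a limit of elements of $A_j$. Let $V$ be generated by the iterated commutators $[a_0^{m!},\dots,a_m^{m!}]$ with $a_i\in G^o$. Each element of $V$ is a limit of elements of $K_j$, so $Vx\subseteq\Bc(x,1)$. Since $V$ is normal in $G$, it is trivial by Lemma \ref{lemma-minimal}.

The maximal compact normal subgroup of $G^o$ is trivial for the same reason, so $G^o$ is a Lie group by the Gleason-Yamabe theorem. Its $m!$-th powers contain a neighbourhood of the identity and therefore generate it. As $V$ is trivial, $G^o$ is nilpotent. A connected nilpotent Lie group has a unique maximal compact subgroup, which here is again trivial by Lemma \ref{lemma-minimal}. So the compact group $\Stab_G(x)$ has trivial identity component.
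\end{proof}

The rest of the argument is close to that of \cite[\S6.4]{Cav23}.

\begin{proof}[Proof of Theorem \ref{thm-stab}]
(i) Suppose that the number of isometries of $\Bc(x_j,R)$ induced by $L_j=\Stab_{G_j}(x_j)$ tends to infinity. We may assume $(X_j,x_j,G_j)\to(X,x,G)$. By Lemma \ref{lemma-profinite}, some open subgroup of $\Stab_G(x)$ moves the points of $\Bc(x,R+2)$ by at most $1/2$. By Lemma \ref{lemma-minimal} it fixes $\Bc(x,R+1)$. So $\Stab_G(x)$ induces a finite group $F$ on this ball. Choose $0<\eta<1/2$ such that each non-trivial element of $F$ moves some point by more than $2\eta$.

For $g\in L_j$ let $\|g\|$ be its maximal displacement on $\Bc(x_j,R+1)$. This function is symmetric and subadditive. By (C1), for large $j$ it takes no value in $[\eta,2\eta]$. Hence $U_j=\{g\in L_j:\|g\|<\eta\}$ is a subgroup, and it fixes $\Bc(x_j,R)$ by Lemma \ref{lemma-minimal}. Among any $|F|+1$ convergent sequences of elements of the $L_j$, two have limits with the same image in $F$. Thus $[L_j:U_j]\le|F|$ for large $j$, a contradiction.

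(ii) Let $z$ be the projection of $x$ to $\Fix(S)$, and assume $z\ne x$. Let $w\in[z,x]$ be at distance $t=\min\{1,d(z,x)\}$ from $z$, and put $\delta=\sup_{s\in S}d(w,sw)$. The orbit $\langle S\rangle w$ has at most $N_0(1)$ points, so it lies in $\Bc(w,N_0(1)\delta)$. Its circumcenter belongs to $\Fix(S)$, whence $t\le N_0(1)\delta$. By convexity, $\delta\le \frac{t}{d(z,x)}\sup_{s\in S}d(x,sx)$.
\end{proof}

\section{The splitting theorem}

We now split off exactly the directions in which a sequence collapses. The passage from constancy of the rank to commensuration, and from there to a splitting, follows \cite{CS23} and \cite[\S4]{Cav23}. The new point is item (iii) of Theorem \ref{theo-splitting} for non-unimodular groups. We say that $A$ is \emph{virtually contained} in $A'$ if $[A:A\cap A']<\infty$. In the next two lemmas $(X,G)\in\Atd$.

\begin{lemma}\label{lemma-virtual}
For every $\varepsilon>0$ there is $\sigma=\sigma(P_0,r_0,D_0,\varepsilon)>0$ such that $G_\sigma(x)$ is virtually contained in $G_\varepsilon(x')$ whenever $d(x,x')\le3D_0$.
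\end{lemma}
\begin{proof}
Let $P=\Pack(3D_0+1,\varepsilon/2)$ and $\sigma=1/P$. If the index exceeds $P$ then, the Schreier graph being connected, there are $g_0,\dots,g_P\in S_\sigma(x)^P$ in distinct left cosets of $G_\varepsilon(x')$. The points $g_ix'$ are $\varepsilon$-separated and lie in $\Bc(x,3D_0+1)$, which is impossible.
\end{proof}

\begin{lemma}\label{lemma-flat}
For $0<\varepsilon\le\varepsilon_0$ the group $G_\varepsilon(x)$ preserves a flat on which it acts cocompactly. Call the dimension of this flat the \emph{rank} of $G_\varepsilon(x)$. If $0<\varepsilon'\le\varepsilon$, then the rank of $G_{\varepsilon'}(x)$ is at most that of $G_\varepsilon(x)$, and in case of equality $[G_\varepsilon(x):G_{\varepsilon'}(x)]<\infty$.
\end{lemma}
\begin{proof}
Let $A,K$ be as in Lemma \ref{lemma-Margulis}. The finitely generated, virtually nilpotent group $A/K$ acts on the convex set $\Fix(K)$. The action is proper because $K$ is open, and semisimple by Lemma \ref{lemma-td}. So $A/K$ is virtually abelian \cite[II.7.16]{BH99}. The image of $G_\varepsilon(x)$ in $A/K$ is then virtually $\Z^k$ for some $k$, and it acts cocompactly on an invariant $k$-flat \cite[II.7.2]{BH99}. This gives the inequality between the ranks. If they are equal, the image of $G_{\varepsilon'}(x)$ has finite index in that of $G_\varepsilon(x)$. Moreover the open subgroup $G_{\varepsilon'}(x)\cap K$ has finite index in $K$.
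\end{proof}

\begin{theo}\label{theo-splitting}
Let $(X_j,G_j)\in\Atd$. After passing to a subsequence, there are an integer $\ell\ge0$, numbers $\delta_j\to0$ and $G_j$-invariant splittings $X_j=Y_j\times\R^\ell$ such that:
\begin{itemize}
\item[(i)] the orbits of $G_j$ in $Y_j$ are locally finite;
\item[(ii)] the stabilizer in $G_j$ of any point of $Y_j$ contains $\ell$ elements acting on $\R^\ell$ as independent translations of length at most $\delta_j$;
\item[(iii)] for suitable basepoints, $(Y_j,y_j,G_j)$ converges to some $(Y,y,H)$ with $(Y,H)\in\Atd$;
\item[(iv)] $G_j\backslash X_j$ converges to $H\backslash Y$.
\end{itemize}
If the sequence is non-collapsed, then $\ell=0$.
\end{theo}
\begin{proof}
Fix $x_j\in X_j$, and write $G_{j,r}(x)$ for $(G_j)_r(x)$. By a diagonal argument we may assume that, for each integer $i\ge1/\varepsilon_0$, the rank of $G_{j,1/i}(x_j)$ is eventually constant in $j$. These constants do not increase with $i$, so they equal some $\ell$ for large $i$. Hence there are $\varepsilon\le\varepsilon_0$ and $\eta_j\to0$ such that, for large $j$, both
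$$A_j=G_{j,\varepsilon}(x_j)\qquad\text{and}\qquad A_j'=G_{j,\eta_j}(x_j)$$
have rank $\ell$. In particular $[A_j:A_j']<\infty$. Let $\sigma$ be given by Lemma \ref{lemma-virtual} for this $\varepsilon$. We may assume $\eta_j\le\sigma$.

\smallskip\noindent\textbf{The splitting.} For $s\in S_{3D_0}(x_j)$ the group $A_j'$, and hence $A_j$, is virtually contained in $G_{j,\varepsilon}(sx_j)=sA_js^{-1}$. Since $S_{3D_0}(x_j)$ is symmetric and generates $G_j$, all conjugates of $A_j$ are commensurable. Every point is within $D_0$ of $G_jx_j$, so Lemma \ref{lemma-virtual} also shows that
\begin{equation}\label{eq-virtual}
G_{j,\sigma}(x)\text{ is virtually contained in }A_j\text{ for every }x\in X_j.
\end{equation}
Let $F_j$ be an $\ell$-flat on which $A_j$ acts cocompactly. The union of the flats at finite Hausdorff distance from $F_j$ is closed and convex, and it splits as $Y_j\times\R^\ell$ with these flats as slices (cp. \cite[II.2.12--II.2.15]{BH99}). By commensuration, $G_j$ permutes the slices. By Lemma \ref{lemma-minimal} their union is $X_j$, and $G_j$ preserves the splitting \cite[I.5.3]{BH99}. The factor $Y_j$ is a $(P_0,r_0)$-packed CAT$(0)$-space on which $G_j$ acts $D_0$-cocompactly. Write $F_j=\{y_j\}\times\R^\ell$, so that $A_j$ fixes $y_j$, and put $z_j=(y_j,0)$.

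\smallskip\noindent\textbf{Proof of (i).} Fix $j$ and $R$. If $d(y_j,gy_j)\le R$, we can multiply $g$ on the right by an element of $A_j$ so that $gz_j$ lies in a bounded set independent of $g$. As $G_jz_j$ is locally finite, so is $G_jy_j$. By Lemma \ref{lemma-td}, all orbits in $Y_j$ are locally finite and the closure $H_j$ of the image of $G_j$ in $\Isom(Y_j)$ is totally disconnected. In particular Theorem \ref{thm-stab} applies to $(Y_j,H_j)$.

\smallskip\noindent\textbf{Proof of (ii).} Up to conjugation it suffices to consider the points of $\Bc(y_j,D_0)$. The group $A_j'$ acts on $F_j$ cocompactly with locally finite orbits, that is, as a crystallographic group. By Bieberbach's theorems the translations have index at most some $J(\ell)$ in it. So the elements of $A'_j$ which fix $\Bc(y_j,D_0)$ pointwise and translate $\R^\ell$ form a subgroup of index at most $I=N_0(D_0)J(\ell)$. This subgroup is generated by words of length at most $2I$ in $S_{\eta_j}(x_j)$. The corresponding translations span $\R^\ell$ and have length at most $\delta_j:=2I\eta_j$. If $\ell\ge1$ we obtain hyperbolic elements of translation length at most $\delta_j$, which also proves the last assertion of the theorem.

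\smallskip\noindent\textbf{Proof of (iii).} Take $j$ so large that $\ell\delta_j\le\sigma/2$, and let
$$E_j=\{g\in G_j: d(y_j,gy_j)\le\sigma/2\}.$$
The elements given by (ii) at $y_j$ generate a subgroup $B_j<G_{j,\sigma}(z_j)$ whose orbits in $\R^\ell$ are $\ell\delta_j$-dense. For $g\in E_j$ we can therefore find $b\in B_j$ with $d(z_j,gbz_j)\le\sigma$. Thus $E_j\subseteq G_{j,\sigma}(z_j)$. By \eqref{eq-virtual} this group has a finite orbit in $Y_j$, hence a fixed point. By Theorem \ref{thm-stab}.(ii), $E_j$ fixes a point $y_j'$ with $d(y_j,y_j')\le N_0(1)\sigma/2$.

Pass to a subsequence with $(Y_j,y_j,G_j)\to(Y,y,H)$ and $y_j'\to y'$. By (C2), each $h\in H$ with $d(y,hy)<\sigma/2$ fixes $y'$. So $H^o$ fixes $y'$, and it is trivial by Lemma \ref{lemma-minimal}.

\smallskip\noindent\textbf{Proof of (iv).} By (ii), the natural surjection $G_j\backslash X_j\to G_j\backslash Y_j$ changes distances by at most $\ell\delta_j$, and $G_j\backslash Y_j=H_j\backslash Y_j$ converges to $H\backslash Y$.
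\end{proof}

\section{The Transfer Theorem}

In the next statement the $G_j$ are abstract groups, and the actions need not be faithful.

\begin{theo}[Transfer Theorem]\label{theo-transfer}
Let $G_j$ act isometrically and $D_0$-cocompactly on \CAT$(0)$-spaces $Y_j$. Suppose that $(Y_j,y_j,G_j)\to(Y,y,H)$, where $Y$ is a \CAT$(0)$-space and $H$ is totally disconnected, and let $\rho>0$. For every large $j$ the group $G_j$ acts isometrically on a pointed \CAT$(0)$-space $(Z_j,z_j)$ in such a way that:
\begin{itemize}
\item[(i)] each closed $\rho$-ball of $Z_j$ is isometric to a closed $\rho$-ball of $Y$, by an isometry matching the centers;
\item[(ii)] the orbits are locally finite and $G_j\backslash Z_j$ is isometric to $H\backslash Y$;
\item[(iii)] for every $E\subseteq G_j$, the set $Ez_j$ is bounded if and only if $Ey_j$ is.
\end{itemize}
\end{theo}
\begin{proof}
After rescaling, $D_0=1$. Put $R=3\rho+30$ and $B=B(y,R)$. For $a\in Y$, $h\in H$ and $g\in G_j$ write $|a|=d(y,a)$, $|h|=d(y,hy)$ and $|g|=d(y_j,gy_j)$. Let $S=\{s\in G_j:|s|\le3R\}$. For large $j$ the map $\varphi=\varphi_j$ of (C3) satisfies:
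\begin{itemize}
\item[(a)] $\big||\varphi(s)|-|s|\big|\le1$ whenever $|s|\le6R$;
\item[(b)] $\varphi(st)$ and $\varphi(s)\varphi(t)$ \emph{coincide} on $B$, for all $s,t\in S$;
\item[(c)] each $h\in H$ with $|h|\le2R$ coincides on $B$ with $\varphi(s)$ for some $s\in S$.
\end{itemize}
Indeed, (a) follows from (C1) and (C3). If (b) failed for $s_j,t_j$ along a subsequence, we could assume $s_j\to h$ and $t_j\to h'$. Then both $\varphi_j(s_jt_j)$ and $\varphi_j(s_j)\varphi_j(t_j)$ tend to $hh'$. The pointwise stabilizer of $B$ in $H$ is open by Lemma \ref{lemma-td}, so both eventually agree with $hh'$ on $B$, a contradiction. By the same openness, the elements $h$ in (c) have only finitely many restrictions to $B$, and (c) follows from (C2) and (C3). We fix such a $j$.

\smallskip\noindent\textbf{The set $Z$.} On $G_j\times B$ declare
$$(gs,a)\sim(g,\varphi(s)a)\qquad\text{whenever } s\in S\text{ and } a,\varphi(s)a\in B.$$
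By (b), $\varphi(1)$ and $\varphi(s^{-1})\varphi(s)$ are the identity on $B$, so the relation is reflexive and symmetric. Suppose that $s,t\in S$ and that $a$ and $\varphi(s)\varphi(t)a$ lie in $B$. Then $\varphi(st)a=\varphi(s)\varphi(t)a$, so $|\varphi(st)|<2R$, and $st\in S$ by (a). This proves transitivity.

Let $Z$ be the set of classes $[g,a]$, with $G_j$ acting on the first coordinate, and let $z=[1,y]$. The maps $\iota_g\colon B\to Z$, $a\mapsto[g,a]$, are injective. The map $\Psi\colon Z\to H\backslash Y$, $[g,a]\mapsto Ha$, is well defined and onto, and by (c) its fibers are the $G_j$-orbits. In particular every point of $Z$ has the form $[g,a]$ with $|a|\le1$.

\smallskip\noindent\textbf{The metric.} A \emph{chain} from $[g_1,a_1]$ to $[g_k,b_k]$ is a finite sequence of triples $(g_i,a_i,b_i)\in G_j\times B\times B$ with $[g_i,b_i]=[g_{i+1},a_{i+1}]$. Its length is $\sum d(a_i,b_i)$. Any two points are joined by a chain, because the elements with $|s|\le3$ generate $G_j$ and satisfy $[gs,y]=[g,\varphi(s)y]$. The infimum of the lengths of chains is an invariant length pseudometric $d$ on $Z$, for which the maps $\iota_g$ and $\Psi$ are $1$-Lipschitz. We claim:
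\begin{itemize}
\item[($*$)] a chain of length $L<R-|a|$ starting at $[g,a]$ ends at a point $[g,b]$ with $d(a,b)\le L$.
\end{itemize}
Indeed, $[g,a]=[g_1,a_1]$ means that $g_1=gs$ and $a=\varphi(s)a_1$ with $s\in S$. The point $b=\varphi(s)b_1$ satisfies $d(a,b)=d(a_1,b_1)$. So it lies in $B$, and $[g_1,b_1]=[g,b]$. The claim follows by induction on $k$.

By ($*$) and injectivity, $\iota_g$ is isometric on $B(y,R/3)$, and it maps $\Bc(a,r)$ onto $\Bc([g,a],r)$ whenever $|a|+r<R/3$. Since we can always take $|a|\le1$, it follows that $d$ is a metric and that (i) holds. Hence $Z$ is a complete, locally compact length space, so it is proper and geodesic. It is locally CAT$(0)$, and its local geodesics extend indefinitely.

\smallskip\noindent\textbf{Proof of (ii) and (iii).} In the balls just described, a $G_j$-orbit corresponds to an $H$-orbit, so it is locally finite. Any two points of $H\backslash Y$ have representatives $a,b$ with $|a|\le1$ and $d(a,b)=d(Ha,Hb)\le1$, and then $d([1,a],[1,b])=d(a,b)$. So the $1$-Lipschitz map $\Psi$ induces an isometry $G_j\backslash Z\to H\backslash Y$.

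If $|s|\le3$, then $d(z,sz)\le4$ by (a). If $d(z,sz)\le3$, then $[s,y]$ lies in the image of $\iota_1$ by ($*$), so $|s|\le 3R$. Applying \eqref{eq-generation} to both actions gives (iii).

\smallskip\noindent\textbf{Simple connectedness.} Let $\tilde Z\to Z$ be the universal covering, and let $\tilde\iota\colon B\to\tilde Z$ lift $\iota_1$. For $|s|<4$, let $\tilde s$ be the homeomorphism of $\tilde Z$ which lifts $s$ and sends $\tilde\iota(y)$ to $\tilde\iota(\varphi(s)y)$. By uniqueness of lifts,
\begin{equation}\label{eq-lift}
\tilde s\circ\tilde\iota=\tilde\iota\circ\varphi(s)\quad\text{on the convex set }B\cap\varphi(s)^{-1}B.
\end{equation}
If $|s|,|t|,|st|<4$, then (b) and \eqref{eq-lift} show that $\tilde s\,\tilde t$ and $\widetilde{st}$ agree at $\tilde\iota(y)$, hence everywhere.

The translates of $B(y_j,2)$ cover the simply connected space $Y_j$. By Macbeath's theorem \cite[I.8.10]{BH99}, $G_j$ is therefore presented by the generators $\{s:|s|<4\}$ and the relations of the form $s\cdot t=st$ among them. So $s\mapsto\tilde s$ extends to an action $g\mapsto\tilde g$ on $\tilde Z$ which lifts the action on $Z$. Consider
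$$[g,a]\mapsto\tilde g\,\tilde\iota(a),\qquad |a|<3/2.$$
If $[gs,a']=[g,a]$ with $|a|,|a'|<3/2$, then $|\varphi(s)|<3$ and $|s|<4$. So this map is well defined by \eqref{eq-lift}. It is continuous on each of the open sets $\iota_g(B(y,3/2))$, which cover $Z$. The universal covering thus has a section, and $Z$ is simply connected. By the Cartan-Hadamard theorem \cite[II.4.1]{BH99}, $(Z_j,z_j):=(Z,z)$ is a CAT$(0)$-space.
\end{proof}

\section{Convergence and collapsing}

\begin{proof}[Proof of Theorem \ref{thm-compact}]
By items (iii) and (iv) of Theorem \ref{theo-splitting}, each sequence in $\Oc{td}(P_0,r_0,D_0)$ has a subsequence converging to a space in the same class.
\end{proof}

The first part of the next lemma gives the inclusion $\Oc{pr}\subseteq\Oc{td,u}$.

\begin{lemma}\label{lemma-projected}
Let $\Gamma<\Isom(Z)\times\Isom(\R^\ell)$ be discrete and cocompact on the \CAT$(0)$-space $Z\times\R^\ell$, with locally finite orbits in $Z$. Then:
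\begin{itemize}
\item[(i)] the closure $H$ of the image of $\Gamma$ in $\Isom(Z)$ is totally disconnected and unimodular, and $H\backslash Z=\Gamma\backslash Z$;
\item[(ii)] $\Gamma\backslash(Z\times t\R^\ell)$ converges to $\Gamma\backslash Z$ as $t\to0$, where $t\R^\ell$ is $\R^\ell$ with its metric multiplied by $t$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) In view of Lemma \ref{lemma-td}, only unimodularity needs a proof. The group $H\times\Isom(\R^\ell)$ contains $\Gamma$ as a uniform lattice. Hence it is unimodular, and so is its direct factor $H$.

(ii) Fix $z\in Z$ and a compact set $K_1\times K_2$ meeting all $\Gamma$-orbits. Write $\Gamma z\cap K_1=\{\gamma_1z,\dots,\gamma_kz\}$. Given $v\in\R^\ell$, choose $\gamma$ with $\gamma(z,v)\in K_1\times K_2$. For some $i$ the element $\gamma_i^{-1}\gamma$ fixes $z$ and sends $v$ into $\gamma_i^{-1}K_2$. Thus $\Stab_\Gamma(z)$ is cocompact on $\R^\ell$. Let $D=\textup{diam}(\Gamma\backslash Z)$. By Lemma \ref{lemma-td}, the pointwise stabilizer of $\Bc(z,D)$ has finite index in $\Stab_\Gamma(z)$, so it is $C$-cocompact on $\R^\ell$ for some $C$. By conjugation, so is the stabilizer of every point of $Z$. Hence the surjection $\Gamma\backslash(Z\times t\R^\ell)\to\Gamma\backslash Z$ changes distances by at most $Ct$.
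\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-closure}]
Apply Theorem \ref{theo-splitting}. Along a subsequence $X_j=Y_j\times\R^\ell$ and $(Y_j,y_j,\Gamma_j)\to(Y,y,H)$, with $H$ totally disconnected and $M_\infty=H\backslash Y$. Apply Theorem \ref{theo-transfer} with $\rho=3r_0$, and fix a large $j$. Then $\Gamma_j$ has locally finite orbits in $Z_j$, and $\Gamma_j\backslash Z_j=M_\infty$. The closed $3r_0$-balls of $Z_j\times\R^\ell$ are isometric to $3r_0$-balls of $Y\times\R^\ell$, which is a pointed limit of the $X_j$. So $Z_j\times\R^\ell$ is $(P_0,r_0)$-packed.

Let $\Gamma_j$ act diagonally on $Z_j\times\R^\ell$, with its original action on $\R^\ell$. By Theorem \ref{theo-transfer}.(iii), a set of elements moving $(z_j,0)$ a bounded amount also moves $(y_j,0)\in X_j$ a bounded amount, so it is finite. The action is therefore proper. The stabilizer of $y_j$ is cocompact on $\R^\ell$, and it has bounded orbits in $Z_j$, again by Theorem \ref{theo-transfer}.(iii). Since $\Gamma_j$ is cocompact on $Z_j$, it is then cocompact on the product. Dividing by the finite kernel of the action, we get (ii). In the non-collapsed case $\ell=0$, which gives (i).

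The space $Z\times t\R^\ell$ is isometric to $Z\times\R^\ell$. So Lemma \ref{lemma-projected}.(ii) shows that each $M\in\Oc{pr}(P_0,r_0,D_0)$ lies in $\overline{\Oc{disc}(P_0,r_0,D)}$ for every $D>\textup{diam}(M)$. Together with (ii), this proves the first assertion of (iii) and the displayed equality. The closures in that equality are compact by Theorem \ref{thm-compact}.
\end{proof}

\section{Strictness of the inclusions}

We prove Theorem \ref{thm-strict}. We first build a $2$-complex whose angles force lower bounds on the size of certain orbits. We then add many branches, so that the packing constant forces the matching upper bounds. Throughout the section
$$p=13,\qquad t=\tfrac1{100},\qquad \alpha=\pi-\tfrac\pi p,\qquad \theta=\tfrac{2\pi}{p^2},\qquad r_0=100.$$

\subsection{The examples}
Let $(\mathcal R,\mu,\nu)$ be either $(\Z[i],3+2i,3-2i)$ or $(\Z,13,1)$. Put $q=[\mathcal R:\nu\mathcal R]$, so that $q=p$ or $q=1$ respectively. In both cases $\mu,\nu$ are coprime and $\mathcal R/\mu^2\mathcal R\cong\Z/p^2$. Consider the HNN extension of the additive group $\mathcal R$
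$$\Gamma_0=\langle\mathcal R,\tau\mid \tau(\nu r)\tau^{-1}=\mu r\text{ for all } r\in\mathcal R\rangle.$$
It acts faithfully on its oriented Bass-Serre tree $T$, whose edges are given length $1$. Each vertex has $p$ outgoing and $q$ incoming edges. If $q=p$, let $\mathcal R$ act on $\C$ by translations and $\tau$ by multiplication by $\mu/\nu$. Then $\Gamma_0$ acts properly and cocompactly on $T\times\C$, since a vertex stabilizer does so on $\C$. This is one of the lattices of \cite{LM21}.

A \emph{flag} is a directed path $f=(u,v,w)$ of length two in $T$. Let $u_0$ be the vertex with stabilizer $\mathcal R$. By the Chinese remainder theorem, $\mathcal R$ is transitive on the flags with middle vertex $u_0$, with stabilizer $\mu\nu\mathcal R$. Conjugating by $\tau$, we see that the $p^2$ flags starting at $u_0$ are permuted simply transitively by $\mathcal R/\mu^2\mathcal R\cong\Z/p^2$. Two of them have the same middle vertex exactly when they differ by a multiple of $p$.

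We define a complex $Y_0\supseteq T$, with an action of $\Gamma_0$, by gluing Euclidean polygons to $T$.
\begin{itemize}
\item[--] Attach to $u_0$, by its center, a regular $p^2$-gon of circumradius $t$ on which $\Z/p^2$ acts by the standard rotations. Label its corners $c_f$ equivariantly by the flags starting at $u_0$. Transport this polygon to all vertices by $\Gamma_0$.
\item[--] For each flag $f=(u,v,w)$, let $x\in[v,w]$ be at distance $t$ from $v$. Attach a convex quadrilateral $Q_f$ along three of its sides to $[c_f,u]\cup[u,v]\cup[v,x]$, with angle $\alpha$ at $u$ and angle $\pi/2$ at $v$.
\end{itemize}
From now on \emph{vertex} means vertex of $T$, and \emph{corner} means one of the points $c_f$.

The link of a vertex $u$ has three parts. The first is a circle of length $2\pi$, containing the directions of the $c_f$. The second is a complete bipartite graph, with edges of length $\pi/2$, on the outgoing and incoming directions. The third consists of one arc of length $\alpha$ for each flag $f=(u,v,w)$, joining the directions of $c_f$ and $v$. An embedded cycle contains an even number of these arcs. If it contains none, or at least four, its length is at least $2\pi$. If it contains two, its length is at least $2\alpha+2\pi/p=2\pi$ when they share an outgoing direction, and at least $2\alpha+\pi$ otherwise. The links of the corners are trees, and in the links of the points $x$ all embedded cycles have length $2\pi$. Since $Y_0$ collapses onto $T$, it satisfies the CAT$(0)$ inequality \cite[II.5]{BH99}, although it is not geodesically complete.

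Send each regular polygon to its center and project each $Q_f$ onto its side $[u,v]$; then collapse the initial segment of length $t$ of every edge of $T$. The composition is a well defined $1$-Lipschitz map from $Y_0$ to a copy of $T$ with edges of length $0.99$. It follows that
\begin{equation}\label{eq-counts}
\begin{gathered}
\text{a ball of radius $1.4$ in $Y_0$ contains at most $1+p+q$ vertices,}\\
\text{a ball of radius $0.4$ in $Y_0$ contains at most $p^2$ corners.}
\end{gathered}
\end{equation}

Let $N$ be a positive even integer, and put
$$N_c=(2+p+q)N,\qquad W=p^2N_c+(1+p+q)N.$$
Choose $N_*\in\{2,W\}$. We enlarge $Y_0$ equivariantly. To each side of the regular polygons, and to the fourth side of each $Q_f$, we glue a flat square torus of side $10^4$ along a geodesic segment. We also attach segments, called \emph{whiskers}, each ending in a bouquet of circles of length $10^4$. The two halves of such a circle are called \emph{hairs}, and the base point of a bouquet is its \emph{hub}. We attach:
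\begin{itemize}
\item[--] at each corner, a \emph{short} whisker of length $2r_0-0.3$ with $N_c$ hairs;
\item[--] at each vertex, a \emph{short} whisker of length $2r_0-1.3$ with $N$ hairs;
\item[--] at each vertex, a \emph{long} whisker of length $10r_0$ with $N_*$ hairs.
\end{itemize}
The resulting complex is locally CAT$(0)$ \cite[II.11]{BH99} and has no free faces. So its universal cover $Y$ is a CAT$(0)$-space in our sense \cite[II.5.10]{BH99}. Let $\Gamma$ be the group of all lifts of elements of $\Gamma_0$. It is cocompact on $Y$, with locally finite orbits. If $q=p$, it acts properly and cocompactly on $Y\times\C$, through $\Gamma_0$ on the second factor. We put $M=\Gamma\backslash Y$, and we denote by $M_0\subseteq M$ the image of $Y_0$.

\begin{lemma}\label{lemma-packing-model}
There is an integer $C$, independent of $N$, such that $Y$ is $(W+C,r_0)$-packed. If $N_*=2$, then so is $Y\times\C$.
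\end{lemma}
\begin{proof}
Let $N_*=2$, and let $E$ be a $2r_0$-separated subset of $\Bc((y,\zeta),3r_0)\subseteq Y\times\C$. If $\Bc(y,3r_0)$ lies in a plane or in an edge, then $|E|\le4^4$ by volume comparison. Otherwise it lies in the union of one convex copy of $Y_0$ with the planes, whiskers and hairs attached to that copy. Call a point of $E$ \emph{high} if it lies over a hair of a short whisker, at distance more than $r_0-0.05$ from the hub.

The number of points which are not high is bounded independently of $N$. Indeed, removing the hairs of the short whiskers from the union above leaves a space which does not depend on $N$ and whose $3r_0$-balls are uniformly totally bounded. Moreover only boundedly many hubs are within $4r_0$ of $y$. The non-high points over the hairs of one hub have $0.1$-separated coordinates in $\C$, so their number is bounded too.

We show that there are at most $W$ high points. Suppose first that $d(y,Y_0)\le2$, and let $o$ be the projection of $y$ to $Y_0$. A whisker carrying a high point is attached at a vertex within $1.35$ of $o$, or at a corner within $0.35$ of $o$. By \eqref{eq-counts}, at most $W$ hairs are involved. The $Y$-coordinate of a high point is at distance between $3r_0-4$ and $3r_0$ from $y$, so its $\C$-coordinate is within $\sqrt{24r_0}<50$ of $\zeta$. Two high points over the same hair would then be at distance at most $104<2r_0$. So each hair carries at most one.

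If $d(y,Y_0)>2$, high points occur only if $y$ lies on a short whisker or on one of its hairs, and then only over the hairs of that whisker. Volume comparison in $\R^3$ allows at most $64$ points over each hair, and $64N_c\le W$.

Finally let $N_*=W$. The only new $3r_0$-balls of $Y$ lie in a union of $W+1$ rays issuing from the hub of a long whisker. A $2r_0$-separated subset of such a ball has at most three points on a ray containing the center. It has at most one point within $r_0$ of the hub, and at most one further point on each other ray. So it has at most $W+4$ points.
\end{proof}

We fix an even $N>C$, and set $P_0=W+C$ and $D_0=\textup{diam}(M)+1$.

\subsection{Other actions with the same quotient}

\begin{prop}\label{prop-rigidity}
Let $(X,G)\in\Atd$, with $G$ unimodular and $G\backslash X$ isometric to $M$. Then $q=p$, and $G$ is not discrete.
\end{prop}

We do not assume that $X$ is polyhedral, so we first record some properties of the quotient map $\Pi\colon X\to M$. It is a submetry of proper spaces. Hence each rectifiable path in $M$ has a lift of the same length starting at any given preimage of its origin. The word \emph{lift} will refer to these. If a path is locally geodesic at its interior points, then so are its lifts, which are therefore geodesics of $X$.

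Let $x\in X$. Near $\Pi(x)$ the space $M$ is a Euclidean cone over a finite metric graph $\Lambda_x$. Since $Gx$ is locally finite, $d(x,y)=d(\Pi(x),\Pi(y))$ for $y$ near $x$. So $\Pi$ induces a map $\lambda_x\colon\Sigma_x\to\Lambda_x$ on the space of directions at $x$, with
\begin{equation}\label{eq-angles}
\min\{\pi,d(\lambda_x\xi,\lambda_x\xi')\}\le\angle(\xi,\xi').
\end{equation}
Its fibers are the orbits of $G_x:=\Stab_G(x)$. Every rectifiable path in $\Lambda_x$ is the image of a path in $\Sigma_x$ which is not longer and starts at any prescribed preimage of its origin. To see this, lift the corresponding path on a small sphere around $\Pi(x)$ and take directions. Finally $\Sigma_x$ is CAT$(1)$ \cite[II.3.19]{BH99}. A loop of length less than $2\pi$ in it lies in an open ball of radius $\pi$, so it is contractible. Therefore
\begin{equation}\label{eq-girth}
\text{a loop in $\Sigma_x$ with non-contractible image in $\Lambda_x$ has length at least $2\pi$.}
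\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-rigidity}]
Let $\bar u,\bar c\in M$ be the images of the vertices and of the corners. We use three paths in $M_0$ issuing from $\bar u$: the image $\bar e$ of an oriented edge, the image of a radius $[u,c_f]$, and the image of the diagonal $[u,x]$ of $Q_f$. An element of $\Gamma_0$ fixing an interior point of one of these segments fixes it pointwise. So the three paths are locally geodesic at interior points, and their lifts are geodesics.

From now on $u$ denotes an arbitrary point of $\Pi^{-1}(\bar u)$. The graph $\Lambda_u$ consists of two isolated points, coming from the whiskers, and of a circle of length $\theta$ with a tail of length $\alpha+\pi/2$. The tail is attached at the direction $\bar\omega$ of the radius. Along the tail, the diagonal leaves at distance $\alpha-\arctan t$ from $\bar\omega$, the loop $\bar e$ at distance $\alpha$, and the reverse of $\bar e$ at distance $\alpha+\pi/2$.

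\smallskip\noindent\textbf{Step 1: upper bounds from packing.} Let $X_0=\Pi^{-1}(M_0)$. Let $V(u)$ be the set of preimages of $\bar u$ joined to $u$ by a path in $X_0$ of length at most $5/4$. Let $K(u)$ be the set of preimages of $\bar c$ joined to $u$ by a path in $X_0$ of length at most $1/4$. For each $a\in V(u)\cup K(u)$ and each hair of the short whisker at $\Pi(a)$, choose a lift from $a$ of the whisker followed by the first $r_0+0.05$ of the hair. The endpoints lie in $\Bc(u,3r_0)$, and we claim that they are $2r_0$-separated.

This is clear for endpoints with different images in $M$. Otherwise they come from points $a\ne a'$, which are joined by a path in $X_0$; we may assume it does not return to $a$. The map sending $y\in X\setminus\{a\}$ to the image under $\lambda_a$ of the direction of $[a,y]$ is continuous. The whisker direction is isolated in $\Lambda_a$, and it is not attained at points of $X_0$ near $a$. So it is not attained at $a'$. By \eqref{eq-angles}, $[a,a']$ makes an angle $\pi$ with the lifted whisker at $a$, and likewise at $a'$. The two lifts and $[a,a']$ thus form a geodesic, which proves the claim.

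Hence $N_c|K(u)|+N|V(u)|\le P_0<W+N=(p^2+1)N_c$. Therefore
\begin{equation}\label{eq-upper}
|K(u)|\le p^2,\quad\text{and if equality holds then }|V(u)|\le1+p+q.
\end{equation}

\smallskip\noindent\textbf{Step 2: a rotation number.} Let $\Omega=\lambda_u^{-1}(\bar\omega)$. Each element of $\Omega$ is tangent to a lift of the radius, so $|\Omega|\le|K(u)|\le p^2$ by uniqueness of geodesics. Draw an arrow $\omega\to\omega'$ if some path of length at most $\theta$ from $\omega$ to $\omega'$ projects to one positive turn around the circle of $\Lambda_u$. Every $\omega$ has an outgoing arrow, so there is a directed cycle. By \eqref{eq-girth}, every directed cycle has at least $p^2$ arrows. So $|\Omega|=p^2$, and there is a directed cycle through all of $\Omega$. There are no other arrows, since any other would create a shorter directed cycle. The transitive action of $G_u$ on this cycle defines a surjective homomorphism
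$$\rot_u\colon G_u\to\Z/p^2.$$
Moreover $|K(u)|=p^2$, so $|V(u)|\le1+p+q$ by \eqref{eq-upper}.

Suppose that $g\in G_u$ fixes a direction $\xi$ lying over the point of the tail at distance $\alpha'\le\alpha$ from $\bar\omega$, and that $\rot_u(g)=k$ with $0<k<p^2$. Choose a path over the tail, of length at most $\alpha'$, from $\xi$ to some $\omega\in\Omega$. Follow it, then follow $k$ arrows to $g\omega$, and return to $\xi$ along the $g$-translate of the first path. The image of this loop winds $k$ times around the circle, so $2\alpha'+k\theta\ge2\pi$ by \eqref{eq-girth}. Thus $k\ge p$, and $k>p$ if $\alpha'<\alpha$. Since the image of the stabilizer of $\xi$ is a subgroup of $\Z/p^2$, we get
\begin{equation}\label{eq-rot}
\rot_u(\Stab(\xi))\subseteq p\Z/p^2\ \text{ if }\alpha'=\alpha,\qquad \rot_u(\Stab(\xi))=0\ \text{ if }\alpha'<\alpha.
\end{equation}

\smallskip\noindent\textbf{Step 3: unimodularity.} Let $V^+(u)$ and $V^-(u)$ be the sets of endpoints of the lifts from $u$ of $\bar e$ and of its reverse. They are subsets of $V(u)$ at distance $1$ from $u$, and they are disjoint by uniqueness of geodesics. For $v\in V^+(u)$, \eqref{eq-rot} gives $G_u\cap G_v\subseteq\rot_u^{-1}(p\Z/p^2)$. So $|V^+(u)|\ge p$.

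The sets $\{g\in G: gu\in V^\pm(u)\}$ consist of $|V^\pm(u)|$ left cosets of the compact open group $G_u$, and inversion exchanges them. As $G$ is unimodular, $|V^-(u)|=|V^+(u)|$. Hence
$$1+2p\le1+2|V^+(u)|\le|V(u)|\le1+p+q.$$
This forces $q=p$, $|V^+(u)|=p$ and $V(u)=\{u\}\cup V^+(u)\cup V^-(u)$. In particular
\begin{equation}\label{eq-edge}
G_u\cap G_v=\rot_u^{-1}(p\Z/p^2)\qquad\text{for all } v\in V^+(u).
\end{equation}

\smallskip\noindent\textbf{Step 4: an elliptic element of infinite order.} Lift the diagonal from $u$, and call $x$ its endpoint. Then $d(u,x)=\sqrt{1+t^2}$, and $\Pi(x)$ is the point of $\bar e$ at time $t$. Lifting $\bar e$ backwards from $x$, we reach after time $t$ a point $v\in V(u)$. Clearly $v\ne u$, so $d(u,v)=1$. Comparison with the Euclidean triangle gives $\angle_u(v,x)\le\arctan t$. By \eqref{eq-angles} this excludes $v\in V^-(u)$, so $v\in V^+(u)$. Continuing $[v,x]$ to a lift of $\bar e$, we find $w\in V^+(v)$ with $x\in[v,w]$.

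Let $g\in G_u$ be such that $\rot_u(g)$ generates $\Z/p^2$. By \eqref{eq-edge}, $g^p$ fixes $v$. Since $\rot_u(g^p)\ne0$, \eqref{eq-rot} shows that $g^p$ does not fix $x$. So it does not fix $w$. By \eqref{eq-edge} applied at $v$, the element $\rot_v(g^p)$ generates $\Z/p^2$. Repeating the argument, we see that for every $k$ the group $\langle g^{p^k}\rangle$ surjects onto $\Z/p^2$. So $g$ has infinite order. The compact group $G_u$ is therefore infinite, and $G$ is not discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strict}]
(i) Take $q=p$ and $N_*=2$. By Lemma \ref{lemma-packing-model}, the action of $\Gamma$ on $Y\times\C$ shows that $M\in\Oc{pr}(P_0,r_0,D_0)$. As $\textup{diam}(M)<D_0$, Theorem \ref{thm-closure}.(iii) puts $M$ in the closure of $\Oc{disc}(P_0,r_0,D_0)$. By Proposition \ref{prop-rigidity}, it does not belong to $\Oc{disc}(P_0,r_0,D_0)$.

(ii) Take $q=p$ and $N_*=W$. Then $M\in\Oc{td,u}(P_0,r_0,D_0)$ by Lemmas \ref{lemma-projected}.(i) and \ref{lemma-packing-model}. Suppose that $M=\Gamma'\backslash Z$, with $Z\times\R^\ell$ as in the definition of $\Oc{pr}(P_0,r_0,D_0)$. Proposition \ref{prop-rigidity} excludes $\ell=0$. Let $z\in Z$ lie over the hub of the long whisker. Lifting the first $1.1r_0$ of each of its hairs, we get $W$ points $z_i\in\Bc(z,1.1r_0)$ at mutual distances at least $2.2r_0$. The $3W$ points $(z_i,s)$, with $s\in\{0,\pm2.1r_0\}$, are $2r_0$-separated and lie in the $3r_0$-ball of $Z\times\R$ around $(z,0)$. Since $3W>P_0$, this excludes $\ell\ge1$.

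(iii) Take $q=1$ and $N_*=2$. By Lemmas \ref{lemma-td} and \ref{lemma-packing-model}, the closure of $\Gamma$ in $\Isom(Y)$ shows that $M\in\Oc{td}(P_0,r_0,D_0)$. By Proposition \ref{prop-rigidity}, $M\notin\Oc{td,u}(P_0,r_0,D_0)$.
\end{proof}

\end{document}
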